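\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Ad}{\mathbb A}
\newcommand{\bO}{\mathbb O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\F}{\mathrel{\mathsf F}}
\newcommand{\rL}{\mathrel{\mathsf L}}
\newcommand{\rR}{\mathrel{\mathsf R}}
\newcommand{\rT}{\mathsf T}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\vt}{\vartheta}
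\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The exact range of Borel irreducibility\\ for turbulent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Reeken proved that orbit equivalence relations (ERs) of generically turbulent Polish actions are not Borel reducible to the ERs generated from equalities by countable unions, Fubini products modulo $\Fin$, and countable powers. We find the largest class of analytic ERs, closed under these operations, for which this holds. It consists of those $\F$ for which one fixed relation, bounded difference on $\N^\N$, is generically $\F$-ergodic. For every other analytic $\F$, a turbulent action of an Abelian Polish group is Borel reducible to the countable power of $\F$. We determine the ideals that can replace $\Fin$ and show that the power cannot be omitted. Finally, a Borel ER belongs to the class exactly when all Borel homomorphisms into it from Polish actions factor through the Friedman--Stanley hierarchy.
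\end{abstract}

\section*{Introduction}

A classification problem can often be presented as an equivalence relation (ER) on a Polish space. A Borel reduction of $\E$ to $\F$ then classifies points up to $\E$, with $\F$-classes as complete invariants. Hjorth~\cite{H1} showed that the orbits of a turbulent action cannot be classified in this way by countable structures. This paper determines which other kinds of invariants are excluded by turbulence.

Following Kanovei and Reeken~\cite{KR}, we let \emph{Class~1} consist of the orbit ERs of generically turbulent Polish actions. Their \emph{Class~4} is generated from equalities by three operations: countable union, Fubini product modulo the ideal $\Fin$ of finite sets, and the countable power $\F^\infty$ (the Friedman--Stanley jump). The main theorem of \cite{KR} says that no ER in Class~1 is reducible to an ER in Class~4, even by a Baire measurable (BM) map. Larson and Zapletal \cite[Chapter~3]{LZ} enlarged the class of targets to the \emph{virtually placid} ERs. These are defined by forcing and are closed under similar operations, including products modulo countably separated Borel ideals. Zapletal~\cite{Z} obtained the same conclusion for treeable ERs. Each of these results gives a sufficient condition for turbulent ERs to be generically $\F$-ergodic.

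Our first theorem gives a necessary and sufficient condition. Define an ER $\rL$ on $\cN=\N^\N$ by
\[
a\rL b\iff \sup\nolimits_n|a(n)-b(n)|<\infty .
\]
Call an analytic ER $\F$ \emph{laminar} if every continuous homomorphism from $\rL$ to $\F$ sends a comeager set into one $\F$-class. Let $\T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$ in $\T$. For a matrix $r=(r_j(n))_{j,n\in\N}$ of positive integers, $\E_r$ denotes the coset relation on $\T^\N$ of the subgroup
\[
H_r=\{x\in\T^\N:\ \lim\nolimits_n r_j(n)\|x_n\|=0\text{ for every }j\}.
\]
Every $\E_r$ belongs to Class~1 (see \ref{actions}).

\begin{theorem}\label{main}
The following are equivalent for an analytic ER $\F$.
\begin{enumerate}
\item[\rm(i)] $\F$ is laminar.
\item[\rm(ii)] Every ER in Class~1 is generically $\F$-ergodic.
\item[\rm(iii)] No ER in Class~1 is BM reducible to an ER built from $\F$ and equalities by countable unions, countable products, Fubini products modulo $\Fin$, and countable powers.
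\item[\rm(iv)] No $\E_r$ is Borel reducible to the countable power $\F^\infty$.
\item[\rm(v)] No $\E_r$ is Borel reducible to the product $\F^\N$.
\end{enumerate}
\end{theorem}

The implication from (i) to (iii) rests on the next theorem, which also identifies all the ideals that can take the place of $\Fin$.

\begin{theorem}\label{closure}
The class of laminar ERs contains all equalities and is closed downwards under Borel reducibility. It is closed under countable unions (when these are ERs), intersections, disjoint unions, products and powers. For an analytic ideal $\cI$ on $\N$, it is closed under Fubini products modulo $\cI$ if and only if $\E_\cI$ is laminar.
\end{theorem}

Thus Class~4 can be replaced by the class of laminar ERs in the theorem of \cite{KR}, and this is best possible. Indeed, consider any class of analytic ERs closed under just one of the following: countable power, countable product, Fubini product modulo $\Fin$. If no ER in Class~1 is Borel reducible to a member of this class, then all its members are laminar.\footnote{For the Fubini product, note that $\F^\N$ is reducible to $\prod_k{\F}/\Fin$ by repeating each coordinate infinitely often.} The virtually placid and treeable ERs are laminar by the results quoted above, so Theorem~\ref{closure} allows them to be combined freely. For $F_\sigma$ ideals we express laminarity by a selection property (Proposition~\ref{ideals}).

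One might hope to replace $\F^\N$ by $\F$ in Theorem~\ref{main}, allowing all of Class~1 as tests, or to make do with a single test relation. Both strengthenings are false.

\begin{theorem}\label{sharp}
{\rm(i)} Let $\cJ$ be the $F_\sigma$ ideal of all $A\subseteq\N$ such that $|A\cap[0,2^n)|$ is bounded by a polynomial in $n$. Then $\E_\cJ$ is not laminar, yet no ER in Class~1 is BM reducible to it.

{\rm(ii)} For every $\E$ in Class~1 there is a non-laminar $K_\sigma$ ER $\F$ such that $\E$ is not Borel reducible to $\F^\N$.
\end{theorem}

Part (i) is an irreducibility theorem for a target to which the generic ergodicity theorems do not apply. Part (ii), and the counting in its proof, are in the spirit of Farah's negative results on bases for turbulent actions~\cite{Fa}.

The last section passes from turbulent actions to arbitrary ones, and from comeager sets to the whole space. Let $\rT_\gamma$, $\gamma<\omega_1$, be the iterated countable powers of equality~\cite{Fr}.

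\begin{theorem}\label{factor}
A Borel ER $\F$ is laminar if and only if the following holds. For every Polish $G$-space $X$ and every Borel homomorphism $\vt$ from $\E_G^X$ to $\F$, there is an ER $\rR$ on $X$, Borel reducible to some $\rT_\gamma$, such that
\[
x\E_G^X y\ \Longrightarrow\ x\rR y\ \Longrightarrow\ \vt(x)\F\vt(y)\qquad\text{for all }x,y\in X .
\]
\end{theorem}

The closest earlier result is Hjorth's turbulence dichotomy~\cite{H2}, which concerns the case where $\F$ is $\E_G^X$ and $\vt$ is the identity. In that case Theorems~\ref{main} and~\ref{factor} give explicit obstructions: if a Borel orbit ER $\E$ is not classifiable by countable structures, then some $\E_r$ is Borel reducible to $\E^\N$. For groups with a two-sided invariant metric, Greb\'\i k~\cite{Gr} found a basis of a different kind, which needs no product.

\section{Preliminaries}

\subsection{Descriptive set theory}

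We use the following facts from \cite{Ke}, usually without comment. Analytic sets have the Baire property. A BM map is continuous on a dense $G_\delta$ set. A set with the Baire property is comeager if and only if its preimage under a given continuous open surjection of Polish spaces is comeager. The \emph{zero-one law} says that a set with the Baire property which is invariant under a topologically transitive group of homeomorphisms is meager or comeager. It applies in particular to $\rL$-invariant subsets of $\cN$.

A \emph{string} is a finite sequence of natural numbers. We write $su$ for concatenation, and $[s]$ for the set of all $a\in\cN$ extending $s$.

\subsection{Equivalence relations and ideals}

All ERs are analytic and live on non-empty Polish spaces. A \emph{homomorphism} from $\E$ to $\F$ is a map $\vt$ such that $x\E y$ implies $\vt(x)\F\vt(y)$. It is a \emph{reduction} if the converse also holds. A map is \emph{generically} (\emph{gen.}) \emph{$\F$-constant} if it sends a comeager set into one $\F$-class. For a BM map $\vt$, by the Kuratowski--Ulam theorem, this means that $\vt(x)\F\vt(y)$ for comeager many pairs. $\E$ is \emph{gen.\ $\F$-ergodic} if all BM homomorphisms from $\E$ to $\F$ are gen.\ $\F$-constant.

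Let $\F_k$ be ERs and $\cI$ an analytic ideal on $\N$. Sequences $x,y$ are equivalent in the \emph{product} $\prod_k{\F_k}$ if $x_k\F_ky_k$ for all $k$. They are equivalent in the \emph{Fubini product} $\prod_k{\F_k}/\cI$ if the set of $k$ where this fails belongs to $\cI$. The product of countably many copies of $\F$ is $\F^\N$. The \emph{countable power} $\F^\infty$ relates two sequences when they meet the same $\F$-classes. The \emph{disjoint union} relates $(k,x)$ to $(l,y)$ when $k=l$ and $x\F_ky$. On $\cP(\N)$, $A\E_\cI B$ means $A\sd B\in\cI$. Finally, $\rT_0$ is equality on $\N$, $\rT_{\gamma+1}=\rT_\gamma^\infty$, and disjoint unions are taken at limit stages.

\subsection{Actions and turbulence}\label{actions}

Let $X$ be a Polish $G$-space, that is, a Polish space with a continuous action of a Polish group $G$. Its orbit ER is $\E_G^X$. For a symmetric neighbourhood $V$ of $1$, a \emph{$V$-chain} is a sequence $\delta_0=1,\delta_1,\dots,\delta_k$ in $G$ with $\delta_{i+1}\delta_i^{-1}\in V$ for all $i<k$. If $U$ is open and $x\in U$, the corresponding \emph{local orbit} consists of the points $\delta_kx$, over all $V$-chains with every $\delta_ix$ in $U$. A point is \emph{turbulent} if all its local orbits are somewhere dense. The action is \emph{gen.\ turbulent} if comeager many points are turbulent and have dense and meager orbits.

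We check that $\E_r$ is in Class~1. The invariant metric
\[
\sum\nolimits_j2^{-j}\min\{1,\ \sup\nolimits_nr_j(n)\|x_n-y_n\|\}
\]
on $H_r$ is complete, and finitely supported rational sequences are dense. So $H_r$ is a Polish group, acting continuously on $\T^\N$. Its cosets are dense, and they are meager because elements of $H_r$ tend to $0$. Let $U\ni x$ be a basic open product of arcs and circles. Moving one coordinate at a time in small steps, we can reach, within $U$, any point of $U$ that differs from $x$ in finitely many places. Hence $x$ is turbulent.

\section{Proof of Theorems~\ref{main} and~\ref{closure}}

We first prove a local form of laminarity and deduce Theorem~\ref{closure} from it. Then we map $\rL$ into an arbitrary turbulent action. The last step constructs the reduction of $\E_r$.

\subsection{Adjacent pairs}

Two sequences of natural numbers of the same length, finite or infinite, are \emph{adjacent}, written $a\sim b$, if they differ by at most $1$ in each coordinate. Adjacency generates $\rL$. Let $\Ad\subseteq\cN^2$ be the closed set of adjacent pairs. The sets $\Ad[s,t]=\Ad\cap([s]\times[t])$, for $s\sim t$, form a base of $\Ad$. The projections of $\Ad[s,t]$ onto $[s]$ and $[t]$ are open.

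Given integers $m_n\ge1$, put $M_n=\{0,m_n,2m_n,\dots,nm_n\}$. A pair $(a,b)\in\cN^2$ is \emph{split} if, for infinitely many $n$, $a(n)$ and $b(n)$ are distinct elements of $M_n$. Split pairs form a comeager set. The next lemma is a construction of Mycielski type.

\begin{lemma}\label{blocks}
Let $s\sim t$, let $D$ be comeager in $\Ad[s,t]$, and let $N$ be comeager in $[s]^2$. There are integers $m_n\ge1$ and continuous maps $f:\cN\to[s]$, $f':\cN\to[t]$ such that $(f(a),f'(b))\in D$ whenever $a\sim b$, and $(f(a),f(b))\in N$ whenever $(a,b)$ is split.
\end{lemma}

\begin{proof}
Let $D\supseteq\bigcap_nD_n$ and $N\supseteq\bigcap_nN_n$, with decreasing dense open sets. The maps will be
\[
f(a)=s\,u^0_{a(0)}w_0\,u^1_{a(1)}w_1\cdots,\qquad
f'(a)=t\,u^0_{a(0)}w'_0\,u^1_{a(1)}w'_1\cdots .
\]
Here $w_n\sim w'_n$ are non-empty strings, and $u^n_0\sim u^n_1\sim\cdots$ is an eventually constant sequence of strings. Before stage $n$, the initial segments of values of $f$ and $f'$ built so far form finite sets $S$ and $S'$.

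By meeting finitely many density requirements in turn, find strings $v_0,\dots,v_n$ of equal length with $[\sigma v_i]\times[\tau v_j]\subseteq N_n$ for all $\sigma,\tau\in S$ and $i\ne j$. Let $m_n\ge1$ bound their entries. We can then choose the $u^n_i$ so that $u^n_{im_n}=v_i$ for $i\le n$, and $u^n_i=v_n$ for $i\ge nm_n$. Again by finitely many extensions, find $w_n\sim w'_n$ such that
\[
\Ad[\sigma u^n_iw_n,\ \tau u^n_jw'_n]\subseteq D_n
\]
whenever $\sigma\in S$, $\tau\in S'$, $\sigma\sim\tau$ and $|i-j|\le1$. Both conclusions follow.
\end{proof}

\begin{lemma}\label{local}
Let $\F$ be an ER on $Y$, and let $h,h':\cN\to Y$ be BM. Suppose that $h(a)\F h'(b)$ for comeager many $(a,b)\in\Ad[s,t]$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] For some $\F$-class $K$, the set $h^{-1}(K)$ is comeager in $[s]$ and the set $h'^{-1}(K)$ is comeager in $[t]$.
\item[\rm(b)] There are integers $m_n\ge1$ and a continuous homomorphism $\eta$ from $\rL$ to $\F$ which sends split pairs to $\F$-inequivalent pairs.
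\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\sim v$ be strings. For comeager many $(c,d)\in\Ad$ we have $h(suc)\F h'(tud)\F h(svc)$. Hence $h(suc)\F h(svc)$ for comeager many $c$. By following a path of adjacent strings, we get the same for all $u,v$ of equal length. Therefore the set
\[
S=\{(a,a')\in[s]^2:h(a)\F h(a')\}
\]
is comeager in $[s]^2$ as soon as it is comeager in some $[su]\times[su']$.

If $S$ is comeager, then $h^{-1}(K)$ is comeager in $[s]$ for some class $K$. The assumption then gives (a).

Otherwise $S$ is meager. Let $h$ be continuous on a comeager set $C\subseteq[s]$. Apply Lemma~\ref{blocks} to $N=[s]^2\setminus S$ and
\[
D=\{(a,b)\in\Ad[s,t]:a\in C\text{ and }h(a)\F h'(b)\}.
\]
Then $f$ maps into $C$, so $\eta=h\circ f$ is continuous. If $a\sim b$, then $\eta(a)\F h'(f'(b))\F\eta(b)$. This gives (b).
\end{proof}

If $\F$ is laminar, then (b) is impossible, so (a) always holds. In particular, $\F$ is laminar if and only if $\rL$ is gen.\ $\F$-ergodic. If $\F$ is not laminar, then (b) holds: take $s,t$ empty and let $h=h'$ witness non-laminarity.

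Lemma~\ref{local} plays the role that hereditary ergodicity plays in \cite{KR}. Given the lemma, our arguments for powers and unions follow that paper.

\subsection{The countable power}

Let $\F$ be laminar, and let $h=(h_k)$ be a continuous homomorphism from $\rL$ to $\F^\infty$. Fix $k$ and a string $\sigma$. For each $(a,b)\in\Ad[\sigma,\sigma]$ there is $l$ with $h_k(a)\F h_l(b)$. So one $l$ works for comeager many pairs in some $\Ad[s,t]\subseteq\Ad[\sigma,\sigma]$. By Lemma~\ref{local}, $h_k$ is gen.\ $\F$-constant on $[s]$.

Since $k$ and $\sigma$ were arbitrary, there are countably many classes $K_j$ whose union contains all $h_k(a)$, for comeager many $a$. Each set $\{a:\exists k\ h_k(a)\in K_j\}$ is $\rL$-invariant, hence meager or comeager. Thus $h$ is gen.\ $\F^\infty$-constant.

\subsection{The Fubini product}

The condition on $\cI$ in Theorem~\ref{closure} is necessary, because $\E_\cI$ is a Fubini product of equalities on $\{0,1\}$.

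Suppose that $\E_\cI$ and all $\F_k$ are laminar. Let $h=(h_k)$ be a continuous homomorphism from $\rL$ to $\prod_k{\F_k}/\cI$. For an $\F_k$-class $K$, let $U_{k,K}$ be the largest open set in which $h_k^{-1}(K)$ is comeager. For fixed $k$ these sets are disjoint, so only countably many are non-empty. Choose a Borel map $\phi_k:\cN\to2^\N$ such that $\phi_k(a)=\phi_k(b)$ exactly when $a=b$ or $a,b$ lie in the same $U_{k,K}$. Put
\[
S(a,b)=\{k:\phi_k(a)\ne\phi_k(b)\}.
\]
We claim that:
\begin{enumerate}
\item[(1)] $S(a,b)\in\cI$ for comeager many $(a,b)\in\Ad$;
\item[(2)] for comeager many $(a,b)\in\cN^2$, $h_k(a)\F_kh_k(b)$ for all $k\notin S(a,b)$.
\end{enumerate}
Statement (2) is immediate from the definition. For (1), note that the set $\{(a,b)\in\Ad:h_k(a)\F_kh_k(b)\}$ is covered, up to a meager set, by the sets $\Ad[s,t]$ in which it is comeager. For each of these, Lemma~\ref{local} puts $[s]\cup[t]$ inside one $U_{k,K}$. So for comeager many adjacent pairs, $S(a,b)$ is included in $\{k:\neg\,h_k(a)\F_kh_k(b)\}$, which belongs to $\cI$.

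Let $\cB$ be the countable discrete space of clopen subsets of $2^\N$. For $c\in\cB^\N$ put $\psi_c(a)=\{k:\phi_k(a)\in c(k)\}$. Then $\psi_c(a)\sd\psi_c(b)\subseteq S(a,b)$. By (1) and Lemma~\ref{local}, every $\psi_c$ is gen.\ $\E_\cI$-constant. By Kuratowski--Ulam, comeager many $(a,b)\in\cN^2$ satisfy
\[
\psi_c(a)\sd\psi_c(b)\in\cI\quad\text{for comeager many }c .
\]
Fix such a pair. The map $c\mapsto\psi_c(a)\sd\psi_c(b)$ is a continuous open surjection onto $\cP(S(a,b))$. Hence $\cI$ is comeager in $\cP(S(a,b))$. It therefore contains some subset of $S(a,b)$ together with its relative complement, and so $S(a,b)\in\cI$. By (2), $h(a)$ and $h(b)$ are equivalent for comeager many pairs, as required.

\subsection{The remaining operations}

Equalities are laminar by the zero-one law, applied to preimages of basic open sets. Downward closure under Borel reducibility holds because Lemma~\ref{local} covers Borel homomorphisms. For countable products and intersections, intersect countably many comeager sets. A disjoint union is reducible to the product of its terms with equality on $\N$.

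Let $h$ be a continuous homomorphism from $\rL$ to an ER ${\F}=\bigcup_k{\F_k}$, where all $\F_k$ are laminar. For some $k$, we have $h(a)\F_kh(b)$ on a comeager subset of some $\Ad[s,t]$. By Lemma~\ref{local}, some $\F$-class has a non-meager preimage. This preimage is comeager by the zero-one law.

Theorem~\ref{closure} is proved. It applies to $\cI=\Fin$, since $\E_\Fin$ is a countable union of ERs reducible to equalities.

\subsection{Mapping $\rL$ into a turbulent action}\label{setting}

With Section~\ref{arb} in mind, we work in a slightly wider setting. Let $X$ be a Polish $G$-space. Let a subgroup $\Gamma\le G$ act by homeomorphisms on a Polish space $Z$, and let $\iota:Z\to X$ be continuous and $\Gamma$-equivariant. Assume the following.
\begin{itemize}
\item[$(*)$] For every non-empty open $U\subseteq Z$ and symmetric neighbourhood $V$ of $1$ in $G$, there is a non-empty open $U'\subseteq U$ with this property: for all non-empty open $W,W'\subseteq U'$ there are $z\in W$ and a $V$-chain $\delta_0,\dots,\delta_k$ in $\Gamma$ such that every $\delta_iz$ is in $U$ and $\delta_kz\in W'$.
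\end{itemize}
A gen.\ turbulent action satisfies $(*)$ with $Z=X$, $\Gamma=G$ and $\iota$ the identity. Just take for $U'$ an open set in which some local orbit is dense.

Chains of small steps arranged along a finitely branching tree also occur in~\cite{Gr}. Here we must allow a step in every coordinate at once, without an invariant metric on $G$.

\begin{lemma}\label{core}
Let $U\subseteq Z$ be non-empty and open, $C$ comeager in $U$, and $N$ comeager in $U^2$. There is a continuous $f:\cN\to C$ such that $\iota\circ f$ is a homomorphism from $\rL$ to $\E_G^X$, and $(f(a),f(b))\in N$ for comeager many $(a,b)$.
\end{lemma}

\begin{proof}
Fix complete compatible metrics on $Z$ and $G$, and call the latter $d$. Let $C\supseteq\bigcap_nC_n$ and $N\supseteq\bigcap_nN_n$, with decreasing dense open subsets of $U$ and $U^2$. We build non-empty open sets $U_n$, starting with $U_0=U$, and eventually constant sequences $(\delta^n_i)_{i\in\N}$ in $\Gamma$. For a string $\sigma$ of length $n$ put
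\[
g_\sigma=\delta^0_{\sigma(0)}\delta^1_{\sigma(1)}\cdots\delta^{n-1}_{\sigma(n-1)} .
\]
These elements form a finite set $S_n$, and $gU_n\subseteq U$ will hold for $g\in S_n$.

At stage $n$, choose a symmetric neighbourhood $V$ of $1$ so small that
\begin{equation}
d(g'vg^{-1},\,g'g^{-1})<2^{-n}\qquad(g,g'\in S_n,\ v\in V).\tag{3}
\end{equation}
Get $U'\subseteq U_n$ from $(*)$. Find non-empty open $W,W'\subseteq U'$ with $gW\times g'W'\subseteq N_n$ for all $g,g'\in S_n$. Let $z$ and $\delta^n_0,\dots,\delta^n_{k_n}$ be given by $(*)$, and put $\delta^n_i=\delta^n_{k_n}$ for $i>k_n$. A small enough neighbourhood $U_{n+1}$ of $z$ satisfies
\[
U_{n+1}\subseteq W,\qquad\delta^n_{k_n}U_{n+1}\subseteq W',\qquad\overline{\delta^n_iU_{n+1}}\subseteq U_n\ \text{ for all }i .
\]
Shrink it to a non-empty open set, no longer required to contain $z$, so that for each $g\in S_{n+1}$ the set $gU_{n+1}$ lies in $C_n$ and has diameter less than $2^{-n}$.

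Let $f(a)$ be the only point of $\bigcap_ng_{a\res n}U_n$. Then $f$ is continuous and maps into $C$. If $a(n)=0$ and $b(n)=k_n$ for infinitely many $n$, then $(f(a),f(b))\in N$. Such pairs form a comeager set.

Suppose that $a\sim b$, and put $e_n=g_{b\res n}\,g_{a\res n}^{-1}$. Then $e_{n+1}=g_{b\res n}\,v\,g_{a\res n}^{-1}$, where $v=\delta^n_{b(n)}(\delta^n_{a(n)})^{-1}$ lies in the neighbourhood chosen at stage $n$. By (3), the $e_n$ converge to some $e\in G$. Pick $z_n\in U_n$. Passing to the limit in $\iota(g_{b\res n}z_n)=e_n\,\iota(g_{a\res n}z_n)$ gives $\iota(f(b))=e\,\iota(f(a))$.
\end{proof}

\begin{corollary}\label{erg}
Assume also that $\Gamma$ acts topologically transitively on $Z$. Let $\F$ be laminar, and let $\vt$ be a homomorphism from $\E^X_G$ to $\F$ such that $\vt\circ\iota$ is BM. Then $\vt\circ\iota$ is gen.\ $\F$-constant.
\end{corollary}

\begin{proof}
Otherwise, by the zero-one law for $\Gamma\times\Gamma$, the pairs in $Z^2$ with $\F$-inequivalent images form a comeager set $N$. Let $\vt\circ\iota$ be continuous on a comeager set $C$, and take $f$ from Lemma~\ref{core}. Then $\vt\circ\iota\circ f$ shows that $\F$ is not laminar.
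\end{proof}

This proves (i)$\Rightarrow$(ii) of Theorem~\ref{main}. No ER in Class~1 has a comeager class, so Theorem~\ref{closure} now gives (i)$\Rightarrow$(iii). For the same reason (ii) implies (v), by considering the coordinates of a reduction. Clearly (iii) implies (iv). It remains to refute (iv) and (v) for non-laminar $\F$.

\subsection{The converse}

Let $\F$ be non-laminar, and take $m_n$ and $\eta$ from Lemma~\ref{local}(b). We know how $\eta$ behaves on pairs at bounded distance and on split pairs, but not in between. The idea is to look at a point of $\T^\N$ at countably many widely separated scales, so that every inequivalent pair becomes split at one of them.

For $k\ge1$ define $\psi_k:\T\to\N$ by
\[
\psi_k(t)=\bigl\lfloor(i+1)\,m_{2k}\,\min\{1,8\|kt\|\}\bigr\rfloor
\qquad\text{for }t\in[\tfrac ik,\tfrac{i+1}k),\ 0\le i<k .
\]
Before rounding, this function is continuous and piecewise linear, with slopes at most $8k^2m_{2k}$ in absolute value. Therefore:
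\begin{enumerate}
\item[(4)] $|\psi_k(t)-\psi_k(t')|\le8k^2m_{2k}\|t-t'\|+1$;
\item[(5)] if $\|t-t'\|\ge1/k$ and $\|kt\|,\|kt'\|\ge1/8$, then $\psi_k(t)$ and $\psi_k(t')$ are distinct elements of $M_{2k}$.
\end{enumerate}
Put
\[
r_0(n)=n+1,\qquad r_{j+1}(n)=(n+1)\,r_j(n)^2\max\{m_\nu:\nu\le2r_j(n)\}.
\]
Each $r_j$ is strictly increasing. For $p=3j+e$ with $e\in\{0,1,2\}$, define a Borel map $\chi_p:\T^\N\to\cN$ by
\[
\chi_p(x)(2k)=\begin{cases}\psi_k\bigl(x_n+\frac e{3k}\bigr)&\text{if }k=r_j(n),\\ 0&\text{if $k$ is not a value of $r_j$,}\end{cases}
\]
and $\chi_p(x)(2k+1)=p\,m_{2k+1}$. Let $\vt_p=\eta\circ\chi_p$.

Suppose that $x\E_ry$. By (4), the sequences $\chi_p(x)$ and $\chi_p(y)$ differ at $2r_j(n)$ by at most $8r_{j+1}(n)\|x_n-y_n\|+1$, which is bounded in $n$. They agree elsewhere. Hence $\vt_p(x)\F\vt_p(y)$ for every $p$.

Suppose that $x\E_ry$ fails. As $r_{j+1}(n)\ge(n+1)r_j(n)$, there is $j$ with $r_j(n)\|x_n-y_n\|\ge1$ for infinitely many $n$. For any $k$ and $t$, at most one $e\in\{0,1,2\}$ satisfies $\|kt+e/3\|<1/8$. So, for each such $n$ and $k=r_j(n)$, some $e$ makes (5) applicable to $x_n+e/(3k)$ and $y_n+e/(3k)$. One value of $e$ serves infinitely many $n$. For $p=3j+e$ the pair $(\chi_p(x),\chi_p(y))$ is then split, and $\vt_p(x)\F\vt_p(y)$ fails.

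Thus $\vt=(\vt_p)_{p\in\N}$ reduces $\E_r$ to $\F^\N$. If $p\ne q$, the odd coordinates show that $(\chi_p(x),\chi_q(y))$ is split for all $x,y$. So $\vt_p(x)\F\vt_q(y)$ never holds, and the same map reduces $\E_r$ to $\F^\infty$. Theorem~\ref{main} is proved.

\section{Applications}

We describe the laminar $F_\sigma$ ideals and then prove Theorem~\ref{sharp}. A \emph{box} is a subset of $\cN$ which is a product of non-empty intervals, finite or infinite.

\subsection{Laminar $F_\sigma$ ideals}

\begin{proposition}\label{ideals}
Let $\cI\supseteq\Fin$ be an $F_\sigma$ ideal. Then $\E_\cI$ is laminar if and only if every partition of a set outside $\cI$ into finite sets has a selector outside $\cI$.
\end{proposition}

\begin{proof}
By Mazur's theorem~\cite{Ma}, $\cI=\{A:\varphi(A)<\infty\}$ for a lower semicontinuous submeasure $\varphi$.

Suppose that the $A_n$ are disjoint, finite and non-empty, that $\bigcup_nA_n\notin\cI$, and that all selectors are in $\cI$. Let $h(a)$ consist of the first $\min\{a(n),|A_n|\}$ elements of each $A_n$. Then $h$ is a continuous homomorphism from $\rL$ to $\E_\cI$. For each $c$, the pairs with $\varphi(h(a)\sd h(b))>c$ form a dense open set. So $\E_\cI$ is not laminar.

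Now assume the selection property. Let $h$ be a continuous homomorphism from $\rL$ to $\E_\cI$, and suppose that $Y=h(a)\sd h(b)\notin\cI$ for some $a,b$. We work inside a compact box containing $a$ and $b$. There is an increasing function $k$ such that the truth of $i\in h(c)$ is decided by $c\res k(i)$. Let $Y_n$ be the set of those $i$ for which no string of length $n$ decides it. The sets $Y_n$ decrease. If $i\in Y\setminus Y_n$, then some change of the first $n$ coordinates of $a$ or of $b$ alters the value of $h$ at $i$. Hence $Y\setminus Y_n\in\cI$, and $\varphi(Y_n)=\infty$.

Choose disjoint finite sets $A_l$ with $\varphi(A_l)>l$ and $A_{l+1}\subseteq Y_{k(\max A_l)}$. Take $i_l\in A_l$ with $\{i_l:l\in\N\}\notin\cI$. Let $\sigma\sim\sigma'$ have length $k(i_l)$. Since $\sigma$ does not decide $i_{l+1}$, there are adjacent extensions $\sigma\tau$, $\sigma\tau'$ of length $k(i_{l+1})$ which decide it differently. Both are adjacent to $\sigma'\tau'$, and one of them disagrees with $\sigma'\tau'$ about $i_{l+1}$. By recursion we obtain $c\sim c'$ with $i_l\in h(c)\sd h(c')$ for all $l\ge1$, a contradiction.
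\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Pseudometrics below may take the value $\infty$.

\begin{lemma}\label{lip}
Let $\rho_0\ge\rho_1\ge\cdots$ be lower semicontinuous pseudometrics on a box $B$. Suppose that every adjacent pair has finite $\rho_l$-distance for some $l$. Then there are $l,c\in\N$ and $s$, with $B\cap[s]\ne\emptyset$, such that $\rho_l(a,b)\le c$ for all adjacent $a,b\in B\cap[s]$.
\end{lemma}

\begin{proof}
By Baire's theorem, some $\rho_l$ is bounded on a non-empty set $\Ad[s,t]\cap B^2$. If $sa\sim sb$ in $B$, then both points are adjacent to $tb\in B$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Every selector for the partition of $\N\setminus\{0\}$ into the intervals $[2^n,2^{n+1})$ belongs to $\cJ$. So $\E_\cJ$ is not laminar. Put
\[
d_l(A,A')=\sup\nolimits_n\frac{|(A\sd A')\cap[0,2^n)|}{(n+1)^l},
\]
and let $\F_l$ be the ER of finite $d_l$-distance. Then $\E_\cJ$ is the increasing union of the $\F_l$.

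Suppose that $\vt$ is a BM reduction of a gen.\ turbulent $\E_G^X$ to $\E_\cJ$. Let it be continuous on a dense $G_\delta$ set $D$. Let $C_k$ be the Borel set of those $x\in D$ for which
\[
\{g\in G:gx\in D\text{ and }\vt(gx)\F_k\vt(x)\}
\]
is non-meager. By Kuratowski--Ulam, $\bigcup_kC_k$ is comeager. Fix $k$ such that $C_k$ is comeager in a non-empty open set $U$. For each orbit $Gx$, the set $\vt(C_k\cap Gx)$ meets only countably many $\F_k$-classes. Indeed, these classes have disjoint non-meager Borel preimages in $\{g:gx\in D\}$ under $g\mapsto\vt(gx)$.

Apply Lemma~\ref{core} to $C_k\cap U$ and the comeager set $U^2\setminus{\E^X_G}$. The map $u=\vt\circ f$ is a continuous homomorphism from $\rL$ to $\E_\cJ$, and comeager many pairs have inequivalent images. Put $\rho_l(a,b)=d_l(u(a),u(b))$, and take $l,c,s$ from Lemma~\ref{lip}. We may assume $l\ge k$.

Fix $a_0\in[s]$ and consider
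\[
\Omega=\{a\in[s]:\rho_{l+1}(a,a_0)<\infty\}.
\]
Give $\Omega$ the sum of $\rho_{l+1}$ and the usual metric of $\cN$. This metric is complete, by lower semicontinuity. As $\vt$ is a reduction, $f(\Omega)$ lies in one orbit. So $\Omega$ is covered by countably many closed sets of the form $\{a\in\Omega:\rho_l(a,b)\le R\}$. We show that each of them has empty interior, contrary to Baire's theorem.

Let $a$ belong to such a set, and let $\ve>0$. Choose $n_0$ with $(2R+c)/(n_0+1)<\ve$. Take an initial segment $\sigma\supseteq s$ of $a$ such that $[\sigma]$ has diameter less than $\ve$ in $\cN$, and $u(\cdot)\cap[0,2^{n_0})$ is constant on $[\sigma]$. The function $\rho_l(a,\cdot)$ is infinite somewhere on $[\sigma]$. By lower semicontinuity it exceeds $2R$ at some finite modification of $a$ in $[\sigma]$. Walk from $a$ to that point through adjacent points of $[\sigma]$, and stop at the first $a'$ with $\rho_l(a,a')>2R$. Then $\rho_l(a,a')\le2R+c$, and so
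\[
\rho_{l+1}(a,a')\le(2R+c)/(n_0+1)<\ve .
\]
Thus $a'\in\Omega$ is within $2\ve$ of $a$, while $\rho_l(a',b)>R$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By Theorem~\ref{main}, $\E$ is not laminar. Take $m_n$ and $\eta$ for $\E$ from Lemma~\ref{local}(b). Define recursively $2=n_0<n_1<\cdots$, numbers $\lambda_i$ and sets $Y_i$ so that
\[
n_i\ge\prod_{l<i}|Y_l|^i,\qquad\lambda_i=\sum_{l\le i}n_lm_{n_l},\qquad Y_i=\{0,\dots,\lambda_i^i\}.
\]
On $\prod_iY_i$, let $y\F y'$ mean that $\sup_i|y(i)-y'(i)|/\lambda_i^k<\infty$ for some $k$. This ER is $K_\sigma$. The map $a\mapsto(\min\{a(i),\lambda_i^i\})_i$ shows that it is not laminar.

Suppose that $(\vt_j)$ is a Borel reduction of $\E$ to $\F^\N$. All $\vt_j\circ\eta$ are continuous on one comeager subset of $\prod_n[0,nm_n]$. This set includes a box $B$ whose coordinates range over $[0,nm_n]$ for $n$ in an infinite set $S\subseteq\{n_i:i\in\N\}$, and are fixed elsewhere.\footnote{Alternately fix a block of coordinates so as to enter the next dense open set, for each of the finitely many earlier choices, and leave one coordinate $n_i$ free.} For each $j$, apply Lemma~\ref{lip} on $B$ to the pullbacks under $\vt_j\circ\eta$ of the pseudometrics defining $\F$. Let $u_j(a)$ be the value of $\vt_j\circ\eta$ at the point obtained from $a$ by overwriting its beginning with the resulting string. Then $u_j$ is continuous on $B$, and $u_j(a)\F\vt_j(\eta(a))$. Moreover, for suitable $c_j,k_j$,
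\begin{equation}
|u_j(a)(l)-u_j(b)(l)|\le c_j\lambda_l^{k_j}\qquad\text{for all $l$ and all adjacent }a,b\in B.\tag{6}
\end{equation}

We construct $a,b\in B$ which differ exactly at some coordinates $n_{i_0}<n_{i_1}<\cdots$ in $S$, and vanish on the rest of $S$. Suppose that $i=i_t$ has been chosen and that $a,b$ are known below $n_i$. Consider the points of $B$ that agree with $b$ below $n_i$, have a value in $M_{n_i}$ at $n_i$, and vanish on $S$ above $n_i$. There are $n_i+1$ of them. So two of them give the same tuple $(u_j(\cdot)\res i)_{j<i}$. Use their values at $n_i$ as $a(n_i)$ and $b(n_i)$. Choose $i_{t+1}>i_t$, with $n_{i_{t+1}}\in S$, so large that this tuple depends only on coordinates below $n_{i_{t+1}}$.

Let $a_t$ agree with $b$ below $n_{i_t}$ and with $a$ elsewhere. Then $a_t\rL a$ and $a_t\to b$. Fix $j$, and $t_0$ with $i_{t_0}>j$. For $t\ge t_0$, the sequences $u_j(a_t)$ and $u_j(a_{t+1})$ agree below $i_t$. Hence (6) gives, for every $l$,
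\[
|u_j(a_{t_0})(l)-u_j(b)(l)|\le\sum_{t:\ i_t\le l}n_{i_t}m_{n_{i_t}}\,c_j\lambda_l^{k_j}\le c_j\lambda_l^{k_j+1}.
\]
Thus $\vt_j(\eta(a))\F\vt_j(\eta(b))$ for all $j$, and so $\eta(a)\E\eta(b)$. But the pair $(a,b)$ is split, a contradiction.
\end{proof}

\section{Homomorphisms from arbitrary Polish actions}\label{arb}

This section proves Theorem~\ref{factor}. Suppose first that $\F$ has the stated factorization property. All $\rT_\gamma$ are laminar by Theorem~\ref{closure}. So every Borel homomorphism from any $\E_r$ to $\F$ is gen.\ $\F$-constant, and (v) of Theorem~\ref{main} holds.

For the other direction, replace $\F$ by its preimage under $\vt$. We then have a laminar Borel ER ${\F}\supseteq{\E_G^X}$ on $X$ itself. Our $\rR$ will be equality of all effective invariants. The proof combines Corollary~\ref{erg} with a Scott analysis of local orbits, an idea due to Hjorth \cite{H1,H2}, and with the effective method of~\cite{HKL}.

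\subsection{Effective local invariants}

Fix a countable dense subgroup $\Gamma\le G$. Fix also a countable base $\cV$ of symmetric open neighbourhoods of $1$, containing $G$ and closed under finite intersections and conjugation by $\Gamma$. Write $X^2\setminus{\F}$ as the projection of a closed set $Q\subseteq X^2\times\cN$. We work relative to a real, suppressed from the notation, in which $X$, $G$, the action, $\Gamma$ and $\cV$ are recursively presented, $Q$ is $\Pi^0_1$, and $\F$ is $\Delta^1_1$.

We use the standard tools of effective descriptive set theory \cite{Mo,HKL}: the $\Pi^1_1$ coding of $\Delta^1_1$ sets, $\Sigma^1_1$ separation, $\Delta^1_1$ selection of integers, the first reflection theorem, and closure of $\Delta^1_1$ under category quantifiers. Call a point or tuple $z$ \emph{low} if $\omega_1^z=\omega_1^{\rm CK}$. For low $z$, Gandy's basis theorem and $\Sigma^1_1$ boundedness give the following.
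\begin{enumerate}
\item[(E1)] Every non-empty $\Sigma^1_1(z)$ set contains some $w$ with $(z,w)$ low.
\item[(E2)] Every $\Sigma^1_1$ set omitting $z$ has a $\Delta^1_1$ superset omitting $z$.
\item[(E3)] Every $\Sigma^1_1(z)$ subset of a $\Pi^1_1$ set $C\subseteq\N$ is included in a $\Delta^1_1$ subset of $C$.
\end{enumerate}

A set $A\subseteq X$ is \emph{orbit-open} if $\{g:gx\in A\}$ is open for every $x$.

\begin{lemma}\label{hull}
Let $A\subseteq D$, where $A$ is orbit-open and $\Sigma^1_1$, and $D$ is $\Delta^1_1$. Then $A\subseteq A'\subseteq D$ for some orbit-open $\Delta^1_1$ set $A'$.
\end{lemma}

\begin{proof}
Each $x\in A$ satisfies the $\Pi^1_1$ condition $V^2x\subseteq D$ for some $V\in\cV$. By separation and selection, $A=\bigcup_VA_V$, where the $A_V$ are uniformly $\Sigma^1_1$ and $V^2A_V\subseteq D$. By separation there are uniformly $\Delta^1_1$ sets $B_V$ with $VA_V\subseteq B_V\subseteq\{x:Vx\subseteq D\}$. Take
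\[
A'=\bigcup\nolimits_V\{x:\ gx\in B_V\text{ for non-meager many }g\in V\}.\qedhere
\]
\end{proof}

A well-founded tree on $\N$ codes a hereditarily countable set, whose elements are coded by the immediate subtrees. On well-founded trees, equality of the coded sets has both a $\Sigma^1_1$ and a $\Pi^1_1$ definition. An \emph{assignment} is a map $\Phi$ from $X$ to hereditarily countable sets that is induced by a $\Delta^1_1$ map into well-founded trees. The codes of assignments form a $\Pi^1_1$ set. A $\Delta^1_1$ set $C$ of such codes yields a single assignment $x\mapsto\{(e,\Phi_e(x)):e\in C\}$.

A \emph{window} is a pair $p=(A_p,V_p)$, where $A_p$ is orbit-open and $\Sigma^1_1$, and $V_p\in\cV$. Write $q\le p$ if $A_q\subseteq A_p$ and $V_q\subseteq V_p$. For $\gamma\in\Gamma$ put $\gamma p=(\gamma A_p,\gamma V_p\gamma^{-1})$. An assignment $\Phi$ is a \emph{$p$-invariant} if $\Phi(x)=\Phi(y)$ whenever $x,y\in A_p$ and $y\in V_px$. This is a $\Pi^1_1$ property of the code. Hence
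\[
x\approx_py\iff x,y\in A_p\text{ and }\Phi(x)=\Phi(y)\text{ for all $p$-invariants }\Phi
\]
defines a $\Sigma^1_1$ equivalence relation on $A_p$. If $q\le p$, then ${\approx_q}\subseteq{\approx_p}$. Also, $x\approx_py$ implies $\gamma x\approx_{\gamma p}\gamma y$.

For $x\in A_p$, let $O_p(x)$ be the set of points $\delta_kx$, where $\delta_0,\dots,\delta_k$ is a $V_p$-chain in $\Gamma$ with every $\delta_ix$ in $A_p$. These sets partition $A_p$, and each lies in one $\approx_p$-class.

\begin{lemma}\label{bf}
Let $p,q$ be windows. Suppose that $(x,y)$ is low, $x\approx_py$, and $x\in A_q$. Then $y'\approx_qx$ for some $y'\in O_p(y)$.
\end{lemma}

\begin{proof}
Suppose not. For every $V_p$-chain $\delta_0,\dots,\delta_k$ in $\Gamma$, there are a $\Delta^1_1$ set $D\supseteq A_p$ and a $q$-invariant $\Phi$ such that
\begin{equation}
\delta_iy\notin D\text{ for some }i,\qquad\text{or}\qquad\Phi(\delta_ky)\ne\Phi(x).\tag{7}
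\end{equation}
Indeed, if some $\delta_iy$ is outside $A_p$, use (E2). If $\delta_ky\notin A_q$, use (E2) and the fact that the characteristic function of a $\Delta^1_1$ superset of $A_q$ is a $q$-invariant. In the remaining case use $\delta_ky\not\approx_qx$.

Codes for $D$ and $\Phi$ can be selected by a $\Delta^1_1(x,y)$ function of the chain. By (E3), the selected pairs lie in a $\Delta^1_1$ set of pairs, each coding a superset of $A_p$ and a $q$-invariant. Intersect these supersets and combine these invariants. We obtain one $D$ and one $\Phi$ satisfying (7) for all chains.

By Lemma~\ref{hull} we may assume that $D$ is orbit-open. By reflection and Lemma~\ref{hull}, there is an orbit-open $\Delta^1_1$ set $B\supseteq A_q$ such that $\Phi$ is a $(B,V_q)$-invariant. Let $\Psi(z)$ be the set of values $\Phi(\delta_kz)$, taken over all $V_p$-chains in $\Gamma$ with every $\delta_iz$ in $D$ and $\delta_kz\in B$. Then $\Psi$ is an assignment.

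We claim that $\Psi$ is a $p$-invariant. Let $z,gz\in A_p$ with $g\in V_p$, and let the chain $\delta_0,\dots,\delta_k$ contribute a value to $\Psi(gz)$. Take $\gamma\in\Gamma\cap V_p$ close to $g$. As $D$ and $B$ are orbit-open, the chain $1,\delta_0\gamma,\dots,\delta_k\gamma$ contributes to $\Psi(z)$. It contributes the same value, because $\delta_k\gamma z\in V_q\,\delta_kgz$. The claim follows by symmetry.

The trivial chain gives $\Phi(x)\in\Psi(x)$, and $\Psi(x)=\Psi(y)$. This contradicts (7).
\end{proof}

Let $p_0=(X,G)$, and let $\rR$ be $\approx_{p_0}$. It includes $\E^X_G$. The countably many $p_0$-invariants combine into one Borel map into well-founded trees, whose ranks are bounded below $\omega_1$. By induction on the bound, equality of the sets coded by such trees is Borel reducible to some $\rT_\gamma$. Hence so is $\rR$.

It remains to prove ${\rR}\subseteq{\F}$. Assume the contrary, and fix a low pair $(x_0,x_0')$ in the $\Sigma^1_1$ set ${\rR}\setminus{\F}$.

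\subsection{The generic class}

Let $\bO$ be the countable family of all sets $O_p(u)$, where $p$ is a window and $u\in\Gamma x_0\cap A_p$. Order it by inclusion. It is a base for a topology on $\Gamma x_0$ that refines the topology inherited from $X$. It is $\Gamma$-invariant, since $\gamma O_p(u)=O_{\gamma p}(\gamma u)$.

Let $Z$ be the set of filters on $\bO$ that meet each of the dense sets
\[
\{O':O'\subseteq O\text{ or }O'\cap O=\emptyset\},\qquad\{O':\operatorname{diam}(\gamma O')<2^{-n}\},
\]
for $O\in\bO$, $\gamma\in\Gamma$, $n\in\N$. Diameters refer to a complete metric on $X$. Then $Z$ is a $G_\delta$ subset of $2^\bO$, and so a Polish space. The sets $[O]=\{\zeta\in Z:O\in\zeta\}$ are non-empty and form a base. The group $\Gamma$ acts on $Z$ by homeomorphisms. This action is topologically transitive, since $\Gamma x_0$ is a single orbit. Let $\iota(\zeta)$ be the only point of $\bigcap_{O\in\zeta}\overline O$, with closures taken in $X$. The map $\iota$ is continuous and $\Gamma$-equivariant.

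We verify $(*)$ of \ref{setting}. Given $U$ and $V$, take $U'=[O_p(u)]\subseteq U$ with $V_p\subseteq V$. Let $[O_1]\subseteq W$ and $[O_2]\subseteq W'$, where $O_1,O_2\subseteq O_p(u)$. Some $V_p$-chain $\delta_0,\dots,\delta_k$ in $\Gamma$ moves a point $u_1\in O_1$ into $O_2$, staying in $O_p(u)$. A small basic neighbourhood $O\subseteq O_1$ of $u_1$ then satisfies $\delta_iO\subseteq O_p(u)$ for all $i$, and $\delta_kO\subseteq O_2$. Any point of $[O]$ is as required.

By Corollary~\ref{erg}, there is an $\F$-class $K$ such that $\iota^{-1}(K)$ is comeager. So there are dense, downward closed sets $\cD_n\subseteq\bO$ with the following property:
\begin{enumerate}
\item[(8)] every decreasing sequence in $\bO$ that meets all $\cD_n$ shrinks to a point of $K$.
\end{enumerate}

\subsection{Two inequivalent points in the generic class}

For a basic open set $W\subseteq G\times G\times\cN$, put
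\[
P_W=\{(x,x'):\exists(g,g',\alpha)\in W\ \ (gx,g'x',\alpha)\in Q\}.
\]
This set is $\Sigma^1_1$, and its sections in either variable are orbit-open. A \emph{position} is a tuple $(W,p,u,q,v)$, where $p,q$ are windows and $u,v\in\Gamma x_0$, such that some $(z,z')\in P_W$ satisfies $z\approx_pu$ and $z'\approx_qv$. We call $(z,z')$ a \emph{witness}. The pair $(x_0,x_0')$ witnesses an initial position, in which $W$ is the whole space, $p=q=p_0$ and $u=v=x_0$.

\begin{lemma}\label{step}
For every position $(W,p,u,q,v)$ and every $n$, there is a position $(W,p'',u'',q,v)$ such that $O_{p''}(u'')\subseteq O_p(u)$, $O_{p''}(u'')\in\cD_n$, and $\operatorname{diam}A_{p''}<2^{-n}$. The symmetric statement holds for $(q,v)$.
\end{lemma}

\begin{proof}
By (E1), take a witness with $(z,z',x_0)$ low. We have $z\rR u\rR v\rR z'$. So Lemma~\ref{bf} gives $\gamma\in\Gamma$ with $\gamma z\approx_qz'$. Put
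\[
A=\{x\in A_p:\ \exists x'\ ((x,x')\in P_W\text{ and }\gamma x\approx_qx')\}.
\]
This set is $\Sigma^1_1$ and contains $z$. It is orbit-open, because the sections of $P_W$ and the $\approx_q$-classes are. The window $p'=(A,\,V_p\cap\gamma^{-1}V_q\gamma)$ satisfies $p'\le p$ and $\gamma p'\le q$.

By Lemma~\ref{bf} there is $u'\in O_p(u)$ with $u'\approx_{p'}z$. Choose $O_{p''}(u'')\in\cD_n$ inside $O_{p'}(u')\subseteq O_p(u)$. By intersecting $A_{p''}$ with a basic ball around $u''$, we may assume that its diameter is less than $2^{-n}$. Now $u''\approx_{p'}z$, and therefore
\[
\gamma u''\approx_q\gamma z\approx_qz'\approx_qv .
\]
As $u''\in A$, there is $x'\approx_q\gamma u''$ with $(u'',x')\in P_W$. The pair $(u'',x')$ witnesses the new position.
\end{proof}

In any position we can also replace $W$ by a basic open set of arbitrarily small diameter whose closure lies in $W$, keeping the same witness. Here diameters refer to a fixed complete metric. Alternating this with the two halves of Lemma~\ref{step}, we obtain positions $(W_n,p_n,u_n,q_n,v_n)$ with the following properties. The $W_n$ shrink to a point $(g,g',\alpha)$. By (8), the sets $O_{p_n}(u_n)$ and $O_{q_n}(v_n)$ shrink to points $y,y'\in K$. The diameters of $A_{p_n}$ and $A_{q_n}$ tend to $0$.

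Take witnesses $(z_n,z'_n)\in P_{W_n}$. Since $z_n\in A_{p_n}$ and $z_n'\in A_{q_n}$, they converge to $(y,y')$. As $Q$ is closed, $(gy,g'y',\alpha)\in Q$. So $gy$ and $g'y'$ are $\F$-inequivalent. But both lie in $K$, because $\F$ includes $\E^X_G$. This contradiction proves Theorem~\ref{factor}.

\subsection*{Questions}

\begin{question}
For which Borel $\F$ is no ER in Class~1 reducible to $\F$ itself? By Theorems~\ref{main} and~\ref{sharp}, this class is strictly larger than the laminar one and is not closed under countable products or powers. We have no description of it, even for $F_\sigma$ ideals.
\end{question}

\begin{question}
Let $\E$ be in Class~1. Is some turbulent action of an Abelian Polish group Borel reducible to $\E$? Theorem~\ref{main} gives this for $\E^\N$.
\end{question}

\end{document}
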